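# A short proof of summable-resurgence for level-one linear differential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the formal solutions of a linear differential system of single level one are summable-resurgent. The same argument yields the Loday-Richaud–Remy description of the singularities in the Borel plane and their connection-to-Stokes formula. The coefficients are arbitrary convergent series, and no genericity is assumed. The idea is that the sequence of all iterated primitives of the Borel transform satisfies a single linear differential equation, with simple poles and bounded operator coefficients.

## 1. Introduction

Consider a system

$$x^2Y'=A(x)Y,\qquad A(x)=\sum_{m\ge0}A_mx^m\in M_n(\mathbb C\{x\}),\tag{1}$$

of single level one. Thus it has a formal fundamental solution

$$\tilde F(x)\,x^Le^{-D/x},\qquad D=\bigoplus_j a_jI_{n_j},\qquad L=\bigoplus_j(\lambda_jI_{n_j}+J_{n_j}),$$

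where $J_p$ is the upper nilpotent Jordan block of size $p$. The $a_j$ need not be distinct. Loday-Richaud and Remy [LR] prove three results about the Borel transform of $\tilde F$.

- **(A)** It is summable-resurgent [LR, Theorem 2.7]. They attribute this theorem to Écalle [E].
- **(B)** Its singularities have a precise form in terms of powers and logarithms [LR, Theorem 3.7].
- **(C)** The leading coefficients of these singularities give the Stokes matrices by an explicit formula [LR, Theorem 4.3].

### Previous proofs

The reference proof in this generality is that of [LR]. It follows Écalle's method of perturbation and majorant series, and was extended to other levels by Remy [R1, R2].

A second proof of (A) is sketched in [LR, §2.4]. It passes to a scalar equation with polynomial coefficients, and relies on the cyclic vector theorem, Birkhoff's algebraization theorem and Ramis's index theorem. The authors remark that, written out, it is longer and less elementary than the first [LR, Remark 2.12]. The recent account by Loday-Richaud, Mezzarobba and Remy [LMR] assumes polynomial coefficients from the start.

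When $A=A_0+xA_1$, the Laplace transform relates (1) to a finite Fuchsian system. For distinct eigenvalues of $A_0$, this case is treated by Balser, Jurkat and Lutz [BJL] and by Guzzetti [G]. Fixed-point methods for the convolution equation are used by Costin [C], for nonlinear systems under non-resonance conditions, and by Fantini and Fenyes [FF1, FF2], for scalar equations with simple characteristic roots. Kamimoto [K] proves resurgence for nonlinear systems by an iteration in spaces of resurgent functions.

### What is new

The statements (A), (B), (C) are known. Our contribution is the proof. The convolution in the Borel-transformed system is a linear combination of iterated primitives. We take these primitives as unknowns. The convolution then disappears, and what remains is the ordinary differential equation (7) below. Only the two most basic facts about such equations are needed, and we prove both in §3.

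| | Ingredients in [LR] | Ingredients here |
|---|---|---|
| (A) | Perturbation series, paths of controlled length, a majorant system, an induction on three indices | The two lemmas of §3, applied to (7) |
| (B) | Convolution and anti-derivation lemmas, induction on the order of perturbation, iterated variations | Differentiating one component of the local solution of (7) |
| (C) | Contour decomposition, Gevrey asymptotics, a variant of Watson's lemma | The same decomposition, and a limit along a ray |

No result from the theories of summability or resurgence is used. We also obtain the optimal bound on the exponential type, valid on all sheets and sectors. The bound given by the majorant method tends to infinity with the opening of the sector [LR, Remark 2.11].

Equation (7) extends the finite system of [BJL]. Replacing a convolution by a chain of first-order equations is familiar from delay equations, as the "linear chain trick". The theory of regular singular points in Banach algebras is classical [H]. I have not found these ideas applied to the present theorem.

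## 2. Statement

### Normalization

As in [LR, §2.1], we take the system in prepared form:

$$\tilde F=I+F_1x+F_2x^2+\cdots,\qquad |\operatorname{Re}(\lambda_j-\lambda_k)|<1\quad\text{for all }j,k.\tag{2}$$

The reduction to this form is recalled in Remark 1. Let $\rho\in(0,\infty]$ be the radius of convergence of $A$.

Multiplying $Y$ by $x^{-\lambda_k}e^{a_k/x}$ subtracts $a_k$ from every $a_j$ and $\lambda_k$ from every $\lambda_j$. It preserves $\tilde F$, $\rho$, condition (2) and the Stokes matrices. After renumbering the blocks, it therefore suffices to study the first $n_1$ columns $\tilde f=\sum_{p\ge0}f_px^p$ of $\tilde F$, assuming

$$a_1=\lambda_1=0.$$

We use the following notation.

- $\Omega$ is the set of the $a_j$, $J=J_{n_1}$, and $V$ is the space of $n\times n_1$ matrices.
- For $\omega\in\Omega$, $P_\omega$ is the spectral projection of $D$, and $V_\omega=P_\omega V$. So $v\in V_\omega$ means that the $j$-th row block of $v$ vanishes whenever $a_j\ne\omega$.
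- $\Lambda\in\operatorname{End}V$ is given by $\Lambda v=Lv-vJ$. It preserves each $V_\omega$, its eigenvalues are the $\lambda_j$, and $t^\Lambda v=t^Lv\,t^{-J}$.
- The Borel transform is defined by $\mathcal Bx^p=\xi^{p-1}/(p-1)!$ for $p\ge1$. We put $\hat f=\mathcal B(\tilde f-f_0)$ and $\hat F=\mathcal B(\tilde F-I)$.

### Summable-resurgence

A *sector at infinity* is a set $\{|\xi|\ge r_0,\ \theta_1\le\arg\xi\le\theta_2\}$ on the Riemann surface of the logarithm, with $r_0>\max_{\omega\in\Omega}|\omega|$. Its opening is finite but arbitrary.

A holomorphic germ at $0$ is *summable-resurgent with singular support $\Omega$* if:

1. it continues analytically along every path that starts at $0$ and then avoids $\Omega$;
2. each resulting branch on each sector at infinity is $O(e^{b|\xi|})$ for some $b$.

This is [LR, Definition 2.5], since a "$\nu$-sectorial region" of [LR] lies in the union of a compact set and a sector at infinity. The class is stable under linear combinations, integration from $0$, differentiation (by Cauchy's inequalities), and $\varphi\mapsto(\varphi-\varphi(0))/\xi$.

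**Theorem A.** *The series $\hat f$ converges and is summable-resurgent with singular support $\Omega$. Every $b>1/\rho$ is admissible, for all branches and all sectors at infinity. Consequently, $\hat F$ is summable-resurgent with singular support $\{a_j-a_k\}_{j,k}$.*

### Singularities

**Theorem B.** *Let $\omega\in\Omega$. Continue $\hat f$ along any path as above to a point $\omega+t$ near $\omega$, and fix a determination of $\log t$. There is a unique $K\in V_\omega$ such that*

$$\hat f(\omega+t)=\frac1t\,t^LK\,t^{-J}+\sum_{\ell:\,a_\ell=\omega}t^{\lambda_\ell}Q_\ell(t,\log t)+\mathrm{hol}(t).\tag{3}$$

*Here $\mathrm{hol}$ is holomorphic at $0$. Each $Q_\ell(t,X)$ is a $V$-valued polynomial in $X$, whose coefficients are summable-resurgent with singular support $\Omega-\omega$. Its $q$-th column has degree at most $n_\ell+q-2$ if $\lambda_\ell\ne0$, and at most $n_\ell+q-1$ if $\lambda_\ell=0$.*

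### Stokes matrices

Call $\phi\in\mathbb R$ *singular* if it is an argument of some nonzero $a_j-a_k$. Fix $b>1/\rho$. For nonsingular $\phi$, Theorem A allows us to define the Borel sum

$$F_\phi(x)=I+\int_0^{e^{i\phi}\infty}\hat F(\xi)e^{-\xi/x}\,d\xi\qquad\text{on the disc }\Delta_\phi=\{\operatorname{Re}(e^{i\phi}/x)>b\}.$$

We check in §6 that $F_\phi\,x^Le^{-D/x}$ is a fundamental solution of (1).

Fix a singular $\theta$. Take $\varepsilon\in(0,\pi/2)$ such that $[\theta-\varepsilon,\theta+\varepsilon]$ contains no other singular direction. The *Stokes–Ramis matrix* $I+C_\theta$ is defined, for $\arg x$ near $\theta$, by

$$F_{\theta-\varepsilon}\,x^Le^{-D/x}=F_{\theta+\varepsilon}\,x^Le^{-D/x}(I+C_\theta).\tag{4}$$

Let $\Omega_\theta$ be the set of nonzero points of $\Omega$ with argument $\theta$. For $\omega\in\Omega_\theta$, follow the segment from $0$ towards $\omega$, passing to the right of the intermediate points of $\Omega$, and take $\arg t=\theta-\pi$ just before $\omega$. Let $K_\omega$ be the resulting matrix in (3).

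The *connection matrix* $K_\theta^+$ has first column block $\sum_{\omega\in\Omega_\theta}K_\omega$. Its other column blocks are defined in the same way, after the normalization above. For $-2\pi<\theta\le0$, these are the conventions of [LR].

Let $\gamma_\phi$ be the Hankel contour that comes from infinity with argument $\phi-2\pi$, turns counterclockwise around $0$ on a small circle, and leaves with argument $\phi$. Hankel's formula reads

$$\kappa(z):=\int_{\gamma_0}\tau^{z-1}e^{-\tau}\,d\tau=\frac{2\pi i\,e^{-i\pi z}}{\Gamma(1-z)}.$$

**Theorem C.** *The matrices $C_\theta$ and $K_\theta^+$ determine each other, and*

$$C_\theta=\int_{\gamma_0}\frac1\tau\,\tau^LK_\theta^+\,\tau^{-L}e^{-\tau}\,d\tau=\kappa(\operatorname{ad}L)\,K^+_\theta .$$

## 3. Two lemmas on linear equations

Let $E$ be a complex Banach space, and let $\mathcal L(E)$ be its algebra of bounded operators.

**Lemma 1.** *Let $M:\mathbb C\setminus\Omega\to\mathcal L(E)$ be holomorphic, with $\|M(\xi)\|\le b$ for large $|\xi|$. Every local solution of $U'=MU$, with values in $E$ or in $\mathcal L(E)$, continues along every path in $\mathbb C\setminus\Omega$. Each branch is $O(e^{b|\xi|})$ on each sector at infinity.*

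*Proof.* If $\|M\|\le c$ on the segment $[\xi_0,\xi]$, the $p$-th term of the Picard series for $U(\xi)$ has norm at most $\|U(\xi_0)\|\,(c|\xi-\xi_0|)^p/p!$. So the initial value problem has a unique solution on every disc in $\mathbb C\setminus\Omega$. This gives the continuation.

Take $r_1\ge r_0$ such that $\|M\|\le b$ for $|\xi|\ge r_1$. A branch is bounded on the compact part $r_0\le|\xi|\le r_1$ of the sector. Beyond it, the same estimate on radial segments gives $\|U(\xi)\|\le\mathrm{const}\cdot e^{b(|\xi|-r_1)}$. ∎

**Lemma 2.** *Let $N$ be an $\mathcal L(E)$-valued holomorphic germ at $0$. Let $R\in\mathcal L(E)$ satisfy*

$$\|s^R\|=O(s^{-\alpha}),\qquad\|s^{-R}\|=O(s^{-\beta})\qquad(0<s\le1),$$

*where $\alpha,\beta\ge0$ and $\alpha+\beta<1$. Then the equation $U'=(R/t+N(t))U$ has a fundamental solution $H(t)t^R$, with $H$ holomorphic at $0$ and $H(0)=I$. Moreover:*

1. *$H(t)$ commutes with every bounded operator that commutes with $R$ and with all values of $N$;*
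2. *every formal solution $U\in E[[t]]$ converges.*

*Proof.* The function $\|s^{-R}\|\,\|s^R\|$ is integrable on $(0,1)$. Hence, on a small disc around $0$, the map

$$H\longmapsto I+t\int_0^1s^{-R}N(st)H(st)\,s^R\,ds$$

is a contraction of the space of bounded holomorphic $\mathcal L(E)$-valued functions. Let $H$ be its fixed point. Then $H(0)=I$, so $H$ is invertible near $0$. Assertion 1 holds because $H$ is the limit of the iterates of $I$.

For $t>0$, the substitution $\tau=st$ gives

$$t^{-R}H(t)t^R=I+\int_0^t\tau^{-R}N(\tau)H(\tau)\tau^R\,d\tau .$$

Differentiating shows that $H(t)t^R$ solves the equation.

If $U$ is a formal solution, then $W=H^{-1}U=\sum W_pt^p$ satisfies $tW'=RW$. Thus $RW_p=pW_p$, and so $s^{-R}W_p=s^{-p}W_p$. Since $\beta<1$, this forces $W_p=0$ for $p\ge1$. Therefore $U=HW_0$ converges. ∎

## 4. Proof of Theorem A

### The equation for the primitives

The series $\tilde F$ satisfies $x^2\tilde F'=A\tilde F-\tilde F(D+xL)$. The terms of order $0$ and $1$ give $A_0=D$ and $A_1=L+F_1D-DF_1$. In particular,

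$$P_\omega A_1P_\omega=LP_\omega.\tag{5}$$

The first column block satisfies

$$x^2\tilde f'-D\tilde f=\sum_{m\ge1}A_m\,x^m\tilde f-x\tilde fJ.$$

Put $u_m=\mathcal B(x^m\tilde f)$ for $m\ge1$. We have $\mathcal B(x^2\tilde f')=\xi\hat f$, and $Df_0=0$ because $a_1=0$. So, as formal series,

$$u_1'=\hat f,\qquad u_{m+1}'=u_m,\qquad(\xi-D)\,u_1'=\sum_{m\ge1}A_mu_m-u_1J.\tag{6}$$

Given $b>1/\rho$, choose $r$ with $1/b<r<\rho$. Let $E$ be the Banach space of sequences $w=(w_1,w_2,\dots)$ in $V$ with

$$\|w\|=\sup_m r^{-m}\|w_m\|<\infty.$$

Define $S:E\to E$, $\iota:V\to E$ and $\mathcal A:E\to V$ by

$$Sw=(0,w_1,w_2,\dots),\qquad\iota v=(v,0,0,\dots),\qquad\mathcal Aw=\sum_{m\ge1}A_mw_m-w_1J.$$

Then $\|S\|=1/r<b$, and $\mathcal A$ is bounded because $\sum\|A_m\|r^m<\infty$.

The formal series

$$U=(u_1,u_2,\dots)=\sum_{p\ge0}(f_p,f_{p-1},\dots,f_0,0,0,\dots)\,\frac{\xi^p}{p!}$$

has finitely supported coefficients, so it lies in $E[[\xi]]$. Since $(\xi-D)^{-1}=\sum_\omega P_\omega/(\xi-\omega)$, the relations (6) say that

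$$\boxed{\;U'=\Big(S+\sum_{\omega\in\Omega}\frac{R_\omega}{\xi-\omega}\Big)U,\qquad R_\omega=\iota P_\omega\mathcal A.\;}\tag{7}$$

### The residues

By (5), $P_\omega\mathcal A\iota=\Lambda$ on $V_\omega$. Hence $R_\omega^p=\iota\Lambda^{p-1}P_\omega\mathcal A$ for $p\ge1$. Summing the exponential series gives

$$t^{R_\omega}=I+\iota\,g(t)\,P_\omega\mathcal A,\qquad g(t)=\int_0^{\log t}e^{s\Lambda}\,ds\in\operatorname{End}V.\tag{8}$$

By (2) and $\lambda_1=0$, we can fix $\alpha,\beta>0$ with

$$\alpha+\beta<1,\qquad-\alpha<\operatorname{Re}\lambda_j<\beta\quad\text{for all }j.$$

The entries of the finite matrices $t^\Lambda$ and $g(t)$ are linear combinations of functions $t^{\lambda_j}\log^pt$. Therefore, as $t\to0$ with bounded argument,

$$\|t^{\Lambda}\|+\|t^{R_\omega}\|=O(|t|^{-\alpha}),\qquad\|t^{-\Lambda}\|+\|t^{-R_\omega}\|=O(|t|^{-\beta}).\tag{9}$$

So Lemma 2 applies to (7) at every $\omega\in\Omega$.

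### Conclusion

By Lemma 2 at $\omega=0$, the series $U$ converges. The coefficient of (7) tends to $S$ at infinity, and $\|S\|<b$. By Lemma 1, $U$ continues along every path avoiding $\Omega$, and each branch is $O(e^{b|\xi|})$ on each sector at infinity. By (7), the same holds for $U'$, whose first component is $\hat f$. ∎

## 5. Proof of Theorem B

Let $H(t)t^{R_\omega}$ be the fundamental solution of (7) at $\xi=\omega+t$ given by Lemma 2. Lemma 1 applies to this solution, and $t^{-R_\omega}$ grows at most polynomially on sectors at infinity. Their product $H$, which is holomorphic at $0$, is therefore summable-resurgent with singular support $\Omega-\omega$.

Let $h(t)v$ be the first component of $H(t)\iota v$. Then $h$ is an $\operatorname{End}V$-valued summable-resurgent germ with the same singular support, and $h(0)=I$.

The chosen branch of $U$ equals $H(t)t^{R_\omega}w$ for some $w\in E$. Put $K=P_\omega\mathcal Aw\in V_\omega$. By (8),

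$$u_1(\omega+t)=h(t)g(t)K+\mathrm{hol}(t).$$

Differentiate, using $g'(t)=t^{\Lambda-1}$:

$$\hat f(\omega+t)=t^{\Lambda-1}K+\frac{h(t)-I}{t}\,t^\Lambda K+h'(t)\,g(t)K+\mathrm{hol}(t).\tag{10}$$

The first term is the first term of (3). The factors $(h-I)/t$ and $h'$ are summable-resurgent. It remains to count logarithms in the two middle terms.

Write $K=\sum_{a_\ell=\omega}K^{(\ell)}$, where $K^{(\ell)}$ retains only the $\ell$-th row block. Then $t^\Lambda K^{(\ell)}=t^LK^{(\ell)}t^{-J}$ is $t^{\lambda_\ell}$ times a polynomial in $\log t$, whose $q$-th column has degree at most $(n_\ell-1)+(q-1)$. We obtain $g(t)K^{(\ell)}$ by integrating this expression with respect to $\log t$.

- If $\lambda_\ell\ne0$, the form and the degree bounds are unchanged, apart from an additive constant. That constant contributes only to $\mathrm{hol}(t)$.
- If $\lambda_\ell=0$, the degree bounds increase by one.

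Right multiplication of all components by $J$ commutes with the coefficient of (7). By Lemma 2, $h(t)$ therefore commutes with $v\mapsto vJ$. It thus preserves $VJ^q$, the space of matrices whose first $q$ columns vanish. So the $q$-th column of $h(t)v$ depends only on the first $q$ columns of $v$. Since the degree bounds increase with $q$, applying $(h-I)/t$ or $h'$ preserves them. This proves (3).

Finally, in any expression (3), all terms after the first are $O(|t|^{-\alpha})$. By (9), and since $\alpha+\beta<1$,

$$K=\lim_{t\to0}t^{1-\Lambda}\hat f(\omega+t)$$

along any ray. So $K$ is unique. ∎

The germ $h$ does not depend on the path. Thus (10) also shows that $K$ determines the whole singular part, by the same linear formula on every sheet.

## 6. Proof of Theorem C

### Borel sums are solutions

Let $f_\phi$ be the first column block of $F_\phi$. We have $u_1(0)=f_0$ and $u_m(0)=0$ for $m\ge2$. Integration by parts then shows that the Laplace transform of $u_m$ in direction $\phi$ is $x^mf_\phi$.

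Since $\|U(\xi)\|=O(e^{b|\xi|})$, the last relation in (6) can be transformed term by term. It becomes

$$x^2f_\phi'=Af_\phi-xf_\phi J.$$

The same argument applies to every column block, so $F_\phi\,x^Le^{-D/x}$ solves (1). The defining integral gives $F_\phi=I+O(x)$ as $x\to0$ along any ray in $\Delta_\phi$. Hence this solution is fundamental.

### Decomposing the contour

From now on let $\phi=\theta+\varepsilon$, and let $c$ be the first column block of $C_\theta$. By (4),

$$f_{\theta-\varepsilon}-f_{\theta+\varepsilon}=F_\phi\cdot x^\Lambda\big(e^{-D/x}c\big).$$

Cut the sector $|\arg\xi-\theta|\le\varepsilon$ along the parallel half-lines $\omega+e^{i\phi}\mathbb R_{\ge0}$, for $\omega\in\Omega_\theta$. The cut sector is simply connected. By Theorem A, $\hat f$ is holomorphic on it, with exponential growth on each of its finitely many unbounded pieces. The cuts leave to the left of the ray $\arg\xi=\theta$. So the branch near $\omega$, with $\phi-2\pi<\arg t<\phi$, is the one that defines $K_\omega$.

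For small $x$ of argument $\theta$, Cauchy's theorem on the cut sector gives

$$F_\phi\cdot x^\Lambda\big(e^{-D/x}c\big)=\sum_{\omega\in\Omega_\theta}e^{-\omega/x}\int_{\gamma_\phi}\hat f(\omega+t)\,e^{-t/x}\,dt.\tag{11}$$

Both sides are holomorphic on $\Delta_\phi$, so (11) holds on this whole disc.

### The leading terms

Let $x\to0$ along a ray in $\Delta_\phi$. The term $t^{\Lambda-1}K_\omega$ of (3) contributes exactly $x^\Lambda\kappa(\Lambda)K_\omega$ to the integral in (11). To see this, substitute $t=x\tau$ when $\arg x=\phi$, and continue analytically in $x$.

By Theorems A and B, the difference $\hat f(\omega+t)-t^{\Lambda-1}K_\omega$ is $O(|t|^{-\alpha}e^{b|t|})$ near $t=0$ and on both sides of the cut. Since $\alpha<1$, we may shrink the circle of $\gamma_\phi$ to a point when integrating this difference. Its contribution is then $O(|x|^{1-\alpha})$.

Multiply (11) by $F_\phi^{-1}=I+O(x)$ and apply $x^{-\Lambda}$. By (9),

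$$e^{-D/x}c=\sum_{\omega\in\Omega_\theta}e^{-\omega/x}\Big(\kappa(\Lambda)K_\omega+O\big(|x|^{1-\alpha-\beta}\big)\Big).\tag{12}$$

### Separating the exponentials

Fix $a\in\Omega$, and choose a ray as follows.

- If $a\ne0$ has an argument in $(\theta,\theta+\pi)$, take $\arg x=\arg a-\pi/2$. Note that $\arg a>\theta+\varepsilon$, by the choice of $\varepsilon$.
- Otherwise, take $\arg x=\theta+\pi/2$.

In both cases $|\arg x-\phi|<\pi/2$, so (12) holds on the ray. Moreover,

$$\operatorname{Re}(a/x)\le0\le\operatorname{Re}(\omega/x)\qquad\text{for all }\omega\in\Omega_\theta,$$

so $|e^{(a-\omega)/x}|\le1$. Apply $e^{a/x}P_a$ to (12) and let $x\to0$. Since $\kappa(\Lambda)K_\omega\in V_\omega$, we obtain

$$P_ac=\begin{cases}\kappa(\Lambda)K_a&\text{if }a\in\Omega_\theta,\\0&\text{otherwise.}\end{cases}$$

Summing over $a$ gives the first column block of $C_\theta=\kappa(\operatorname{ad}L)K_\theta^+$. The other blocks follow by the normalization of §2.

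The function $\kappa$ vanishes only at the positive integers. By (2), none of these is an eigenvalue $\lambda_j-\lambda_k$ of $\operatorname{ad}L$. Hence $\kappa(\operatorname{ad}L)$ is invertible, and $C_\theta$ determines $K_\theta^+$. ∎

## 7. Two remarks

**Remark 1 (unprepared systems).** Start from any $\tilde F\in GL_n(\mathbb C((x)))$. Absorb integer powers of $x$ into $\tilde F$, so that $0\le\operatorname{Re}\lambda_j<1$. Let $T$ be a Laurent polynomial truncation of $\tilde F$, of such high order that $\tilde G=T^{-1}\tilde F=I+O(x)$.

The substitution $Y=TZ$ gives a system with convergent meromorphic coefficients. Its matrix equals

$$x^2\tilde G'\tilde G^{-1}+\tilde G(D+xL)\tilde G^{-1},$$

so it has no pole, and the new system satisfies (2). Multiplication by $x$ or $x^{-1}$ integrates or differentiates a Borel transform, up to the contribution of finitely many monomials. Summable-resurgence therefore passes from $\tilde G$ to $\tilde F=T\tilde G$.

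**Remark 2 (the bound $1/\rho$ is optimal).** For finite $\rho$, take

$$A(x)=\begin{pmatrix}0&0\\ \dfrac{x^2}{1-x/\rho}&1\end{pmatrix}.$$

The second entry of $\hat f$ is $\rho\,(e^{\xi/\rho}-1)/(\xi-1)$, which has exponential type exactly $1/\rho$.

## References

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz, *On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I*, SIAM J. Math. Anal. 12 (1981), 691–721.

[C] O. Costin, *On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations*, Duke Math. J. 93 (1998), 289–344; arXiv:math/0608408.

[E] J. Écalle, *Les fonctions résurgentes, tome III*, Publ. Math. d'Orsay, 1985.

[FF1] V. Fantini, A. Fenyes, *Regular singular Volterra equations on complex domains*, arXiv:2309.00603.

[FF2] V. Fantini, A. Fenyes, *The regularity of ODEs and thimble integrals with respect to Borel summation*, SIGMA 21 (2025), paper 101; arXiv:2407.01412.

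[G] D. Guzzetti, *On Stokes matrices in terms of connection coefficients*, Funkcial. Ekvac. 59 (2016); arXiv:1407.1206.

[H] E. Hille, *Lectures on Ordinary Differential Equations*, Addison-Wesley, 1969.

[K] S. Kamimoto, *Resurgent functions and nonlinear systems of differential and difference equations*, arXiv:1610.05881.

[LMR] M. Loday-Richaud, M. Mezzarobba, P. Remy, *Rigorous numerical computation of the Stokes multipliers for linear differential equations with single level one*, arXiv:2601.04901 (2026).

[LR] M. Loday-Richaud, P. Remy, *Resurgence, Stokes phenomenon and alien derivatives for level-one linear differential systems*, J. Differential Equations 250 (2011), 1591–1630; arXiv:1006.2613. Numbering follows the arXiv version.

[R1] P. Remy, *Matrices de Stokes-Ramis et constantes de connexion pour les systèmes différentiels linéaires de niveau unique*, Ann. Fac. Sci. Toulouse Math. (6) 21 (2012), 93–150.

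[R2] P. Remy, *Resurgence and highest level's connection-to-Stokes formulæ for some linear meromorphic differential systems*, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 645–685.
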